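\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cp}{\mathsf{cp}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\rep}[1]{\langle #1\rangle}
\newcommand{\Kc}{\mathcal{K}_G}
\newcommand{\pce}{\textsc{pce}}

\title{The existence of the carry propagation:\\ exact criteria and growth thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The carry propagation of a numeration system is the limit, when there is one, of the average length of the carry produced by adding $1$ to each of the first $N$ integers. Berth\'e, Frougny, Rigo and Sakarovitch gave sufficient conditions for its existence in three families of systems. We give necessary and sufficient ones.

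A prefix-closed extendable language has a carry propagation if and only if the degrees of its tree, listed breadth-first, have a mean greater than $1$. For arbitrary rational languages we obtain a decidable criterion.

For greedy systems we determine which growth conditions guarantee existence. If $\Phi$ is non-decreasing, every basis with $G_k\ge\Phi(k)$ for large $k$ has a carry propagation if and only if $\sum k/\Phi(k)<\infty$ and $\sum(\log\Phi(k)/(k\log k))^{3/2}=\infty$. These conditions also imply that the odometer is uniquely ergodic. A second integral test gives the slowest growth compatible with existence.
\end{abstract}

\section{Introduction}

When one counts in base $p$, a step from $N$ to $N+1$ modifies $p/(p-1)$ digits on average. The same average can be formed in any numeration system, that is, in any infinite language $L$ enumerated in radix order. Its limit $\CP_L$, the \emph{carry propagation} of $L$, was introduced by Barcucci, Pinzani and Poneti \cite{BPP}. The limit may fail to exist, even for very simple languages.

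Berth\'e, Frougny, Rigo and Sakarovitch \cite{BFRS} proved its existence in three settings. The first two concern prefix-closed and extendable (\pce) languages: those with an eventually periodic signature \cite[Theorem~3.23]{BFRS}, and the rational ones in which every quotient of maximal modulus has a local growth rate \cite[Theorem~4.10]{BFRS}. The third concerns greedy systems whose basis $G=(G_k)$ satisfies
\begin{equation}\tag{A}\label{A}
\sum_{k}\frac{k}{G_k}<\infty
\end{equation}
and whose odometer is uniquely ergodic \cite[Theorem~5.17]{BFRS}, for instance those with $G_k\sim C\alpha^k$, $\alpha>1$. To our knowledge these are the best results available. We replace each of them by an equivalence.

We begin with \pce\ languages, and show that $\CP_L$ exists if and only if the signature of $L$ has a Ces\`aro mean $\gamma>1$ (Theorem~\ref{t.pce}). The length of the carry is then geometrically distributed.

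We turn next to rational languages, with no closure assumption. The existence of $\CP_L$ amounts to the proportionality of two computable vectors, and is thus decidable (Theorem~\ref{t.rat}). In the \pce\ case, the hypothesis of \cite{BFRS} becomes necessary and sufficient once it is restricted to the quotients of maximal modulus \emph{and} maximal multiplicity (Corollary~\ref{c.rat}).

Our main results are about greedy systems. We prove that the carry propagation exists whenever \eqref{A} holds together with
\begin{equation}\tag{B}\label{B}
\sum_{k\ge2}\left(\frac{\log G_k}{k\log k}\right)^{3/2}=\infty
\end{equation}
(Theorem~\ref{t.main}). Neither ergodicity nor any regularity of the ratios $G_{k+1}/G_k$ is assumed. Moreover, a monotone lower bound on the basis guarantees existence \emph{only if} it satisfies both conditions (Theorem~\ref{t.sharp}). For example, the bound
\[
G_k\ge\exp\left(\frac{(k\log k)^{1/3}}{(\log\log k)^{\theta}}\right)
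\]
forces the carry propagation to exist if $\theta\le2/3$, and does not if $\theta>2/3$. At the other end of the scale, some basis with $G_k\le k^2(\log\log k)^{\theta}$ has a carry propagation if and only if $\theta>1$ (Theorem~\ref{t.slow}). Finally, under \eqref{A} alone, the carry propagation exists if and only if all invariant measures of the odometer give the same mean to the carry (Theorem~\ref{t.erg}).

The odometer comes from Grabner, Liardet and Tichy \cite{GLT}. Its invariant measures were studied by Barat, Downarowicz and Liardet \cite{BDL} and by Barat and Grabner \cite{BG}, who gave sufficient conditions for unique ergodicity. The growth criterion of \cite{BDL}, on which \cite{BFRS} relies, asks that $G_n\sum_{k\ge n}1/G_k$ be bounded, and this forces exponential growth. Conditions \eqref{A} and \eqref{B} also imply unique ergodicity, and \eqref{B} is sharp for that conclusion too. Our proofs do not use the theorems of \cite{BDL,BG}.

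Section~\ref{s.pre} fixes the notation. Sections~\ref{s.pce}, \ref{s.rat} and~\ref{s.gre} treat the three families in turn, and are essentially independent.

\section{Preliminary notions}\label{s.pre}

\subsection{Languages and carries}

Let $A$ be a finite ordered alphabet and $L\subseteq A^*$ an infinite language. The \emph{radix order} compares words first by length and then lexicographically. Following \cite{LR}, we list $L$ in this order as $\rep0,\rep1,\rep2,\dots$

If $x$ and $y$ have the same length, let $\Delta(x,y)$ be that length minus the length of their longest common prefix. Otherwise let $\Delta(x,y)=\max(|x|,|y|)$. Put
\[
\cp(i)=\Delta(\rep i,\rep{i+1}),\qquad S(N)=\sum_{i<N}\cp(i),\qquad \CP_L=\lim_{N\to\infty}\frac{S(N)}N .
\]
We say that $\CP_L$ \emph{exists} when the limit exists and is finite.

The language $L$ is \pce\ if it contains the prefixes of its words and each of its words is a strict prefix of another one. The \emph{quotients} of $L$ are the languages $w^{-1}L=\{x: wx\in L\}$, and $L$ is \emph{rational} if they are finite in number. For a language $K$, we write $u_K(\ell)$ for the number of its words of length $\ell$, and $v_K(\ell)=\sum_{j\le\ell}u_K(j)$. The \emph{local growth rate} of $K$ is $\lim u_K(\ell+1)/u_K(\ell)$, if this limit exists. Logarithms are natural.

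\subsection{Rational series}

We use Berstel's theorem \cite[Theorem~8.1.1 and Lemma~8.1.2]{BR} in the following form. If $\sum a(\ell)X^\ell$ is $\N$-rational and is not a polynomial, then
\begin{equation}\label{e.ber}
a(\ell)=\ell^d\lambda^\ell\,\bigl(y(\ell)+o(1)\bigr),
\end{equation}
where $\lambda\ge1$, $d\in\N$, and $y$ is periodic, non-negative and not identically zero. The number $\lambda$ is the \emph{modulus} and $d+1$ is its \emph{multiplicity}. The number $\lambda$ and the values of $y$ are algebraic. They can be computed, as can $d$ and a period of $y$, from the partial fraction expansion of the series.

\section{Prefix-closed extendable languages: a combinatorial criterion}\label{s.pce}

Let $L$ be a \pce\ language. For $n\ge1$, define $\pi(n)$ by the condition that $\rep{\pi(n)}$ is $\rep n$ without its last letter, and put $\pi(0)=0$. The map $\pi$ is non-decreasing and onto, and $\pi(n)<n$ for $n\ge1$. The \emph{signature} of $L$ \cite{MS} is the bounded sequence $s_m=\#\pi^{-1}(m)$. It lists the degrees of the tree of $L$ breadth-first, the root being counted among its own children.

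\begin{theorem}\label{t.pce}
A \pce\ language $L$ has a carry propagation if and only if $\frac1m(s_0+\dots+s_{m-1})$ tends to a limit $\gamma>1$. In that case $\CP_L=\gamma/(\gamma-1)$, and $\{i:\cp(i)>k\}$ has density $\gamma^{-k}$ for every $k$.
\end{theorem}

\begin{proof}
If $\pi(i+1)=\pi(i)$, then $\cp(i)=1$. Otherwise $\pi(i+1)=\pi(i)+1$, and deleting the last letters of $\rep i$ and $\rep{i+1}$ shows that $\cp(i)=1+\cp(\pi(i))$. The map $\pi$ sends the integers $i<N$ of the second kind bijectively onto $\{0,\dots,\pi(N)-1\}$. Hence
\begin{equation}\label{e.pi}
S(N)=N+S(\pi(N)),\qquad \#\{i<N:\cp(i)>k\}=\pi^k(N).
\end{equation}
Put $\Sigma_m=s_0+\dots+s_{m-1}$. Since $\pi(\Sigma_m)=m$ and $\Sigma_{\pi(N)}\le N<\Sigma_{\pi(N)+1}$, we have $\Sigma_m/m\to\gamma$ if and only if $\pi(N)/N\to1/\gamma$.

Suppose that $S(N)/N\to c$. Then $S(\pi(N))/\pi(N)\to c\ge1$, while $S(\pi(N))/N\to c-1$ by \eqref{e.pi}. Thus $\pi(N)/N\to1-1/c<1$. This limit is positive because the signature is bounded.

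Conversely, suppose that $\pi(N)/N\to1/\gamma<1$. Then $\pi^k(N)/N\to\gamma^{-k}$, which gives the densities and the bound $\liminf S(N)/N\ge\sum_k\gamma^{-k}$. Let $1/\gamma<\rho<1$, and take $N_0$ such that $\pi(N)\le\rho N$ for $N\ge N_0$. By \eqref{e.pi} and induction, $S(N)\le N/(1-\rho)+S(N_0)$ for all $N$. It remains to let $\rho$ tend to $1/\gamma$.
\end{proof}

An eventually periodic signature whose period has length $q$ and sum $p>q$ has mean $p/q$. This gives back the value $p/(p-q)$ of \cite[Theorem~3.23]{BFRS}.

\section{Rational languages: an algebraic criterion}\label{s.rat}

Let $L$ be any infinite rational language, and let $\lambda$ and $d$ be given by \eqref{e.ber} for the sequence $u_L$. For a quotient $K$ of $L$, let $t_K(\ell)$ be the number of distinct prefixes of the words of $K\cap A^\ell$. With $t_K(-1)=0$, we have
\[
t_K(\ell)=\chi_K(\ell)+\sum_{a\in A}t_{a^{-1}K}(\ell-1),
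\]
where $\chi_K(\ell)=\min(1,u_K(\ell))$ is eventually periodic. The generating series of $t_K$ is therefore $\N$-rational and computable, like that of $u_K$.

Suppose that $\lambda>1$. Then $v_L(\ell)\asymp\ell^d\lambda^\ell$. Every prefix of a word of $L$ can be completed into a word of $L$ with a bounded number of letters, so there are $O(j^d\lambda^j)$ such prefixes of length $j$. Hence $t_L(\ell)=O(\ell^d\lambda^\ell)$. If $K=w^{-1}L$, then $u_K(\ell)\le t_K(\ell)\le t_L(\ell+|w|)$. By \eqref{e.ber}, there are thus computable periodic sequences $y_K$ and $z_K$, possibly zero, such that
\[
u_K(\ell)=\ell^d\lambda^\ell\bigl(y_K(\ell)+o(1)\bigr),\qquad
t_K(\ell)=\ell^d\lambda^\ell\bigl(z_K(\ell)+o(1)\bigr).
\]

\begin{theorem}\label{t.rat}
An infinite rational language $L$ has a carry propagation if and only if $\lambda>1$ and there is a number $c$ such that $z_K=c\,y_K$ for every quotient $K$ of $L$. In that case $\CP_L=c$. The existence of $\CP_L$ is thus decidable, and its value is a computable algebraic number.
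\end{theorem}

\subsection{From blocks of words to the carry propagation}

\begin{proof}[Proof of Theorem~\ref{t.rat}]
Words $x_1<\dots<x_r$ of a common length $\ell$ have $\ell+1+\sum_{i<r}\Delta(x_i,x_{i+1})$ distinct prefixes in all. For $K=w^{-1}L$, the \emph{block} $w(K\cap A^\ell)$ is an interval of $L$. By pumping, consecutive words of $L$ have lengths that differ by a bounded amount. So the sum of $\cp$ over this block is
\begin{equation}\label{e.block}
t_K(\ell)+O(|w|+\ell+1).
\end{equation}

Let $\lambda>1$, and suppose that $S(N)=cN+o(N)$. For fixed $w$, the block lies among the first $O(\ell^d\lambda^\ell)$ words of $L$. Subtracting the values of $S$ at its two ends gives $t_K(\ell)-c\,u_K(\ell)=o(\ell^d\lambda^\ell)$, that is, $z_K=c\,y_K$.

Conversely, suppose that $\varepsilon(\ell)=\max_K|t_K(\ell)-c\,u_K(\ell)|$ is $o(\ell^d\lambda^\ell)$, and let $\rep N=a_1\cdots a_n$. As in \cite{LR,BFRS}, we partition the words that precede $\rep N$ into the blocks $L\cap A^j$, for $j<n$, and the blocks of words of length $n$ with prefix $a_1\cdots a_{j-1}a$, for $j\le n$ and $a<a_j$. By \eqref{e.block},
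\[
|S(N)-cN|\le(\#A+1)\sum_{j<n}\varepsilon(j)+O(n^2)=o(n^d\lambda^n).
\]
This is $o(N)$, since $N\ge v_L(n-1)$.

Let now $\lambda=1$. In the trim minimal automaton of $L$, every strongly connected component that contains an edge is a single cycle, for otherwise the growth would be exponential. Let $r\ge1$ be the largest number of cycles met by an accepting path. Then $v_L(\ell)=O(\ell^r)$, and $L$ contains a set $x_0f_1^*x_1\cdots f_r^*x_r$ in which the $f_i$ label distinct cycles. The words $x_0f_1^{n_1}x_1\cdots f_r^{n_r}$ are pairwise distinct. For every $n\ge0$, each of them is a prefix of the word of $L$ obtained by appending $f_r^nx_r$. Counting the tuples $(n_1,\dots,n_r,n)$ gives $\sum_{j\le\ell}t_L(j)\ge c'\ell^{r+1}$ for large $\ell$, with $c'>0$. The carry at the last word of length $j$ is at least $j+1$, so $S(v_L(\ell))\ge\sum_{j\le\ell}t_L(j)$. Hence $S(N)/N$ is unbounded.
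\end{proof}

\subsection{Back to prefix-closed extendable languages}

When $\lambda>1$, call a quotient $K$ \emph{dominant} if $y_K\ne0$, that is, if it has the same modulus and the same multiplicity as $L$.

\begin{corollary}\label{c.rat}
A rational \pce\ language $L$ has a carry propagation if and only if $\lambda>1$ and every dominant quotient has a local growth rate. In that case $\CP_L=\lambda/(\lambda-1)$.
\end{corollary}

\begin{proof}
Let $\lambda>1$. If a dominant quotient $K$ has local growth rate $\gamma$, then $\lambda y_K(\ell+1)=\gamma y_K(\ell)$. Summing over a period gives $\gamma=\lambda$, so $y_K$ is constant. The converse is clear. The condition therefore says that every $y_K$ is constant.

Since $L$ is \pce, we have $t_K=v_K$, whence $z_K(\ell)=y_K(\ell)+z_K(\ell-1)/\lambda$. If $y_K$ is constant, the only periodic solution is $z_K=\frac{\lambda}{\lambda-1}y_K$. If $z_K=c\,y_K$ for all $K$, then $(c-1)y_K(\ell)=(c/\lambda)y_K(\ell-1)$. Summing over a period with $K=L$ gives $c-1=c/\lambda\neq0$, and so every $y_K$ is constant.
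\end{proof}

The signature of a rational \pce\ language is a morphic sequence \cite{MS}. Through Theorem~\ref{t.pce}, this corollary is thus related to Saari's criterion for the existence of letter frequencies \cite{Saa}.

\begin{example}
Let $K=(a\{a,b,c,d\})^*\{\varepsilon,a\}$, let $M=\{a,b\}^*\cup\{a,b\}^*c\{a,b\}^*$, and let $L=\{\varepsilon\}\cup aK\cup bM$. Here $u_K(\ell)=4^{\lfloor\ell/2\rfloor}$ and $u_M(\ell)=2^\ell+\ell2^{\ell-1}$. The dominant quotients are $L$ and $M$, so $\CP_L=2$. But the quotient $K$ has modulus $2$ and no local growth rate, so \cite[Theorem~4.10]{BFRS} does not apply.
\end{example}

\section{Greedy numeration systems: growth and ergodicity}\label{s.gre}

A \emph{basis} is a strictly increasing sequence of integers $G=(G_k)_{k\ge0}$ with $G_0=1$. Every $N\in\N$ has a unique \emph{greedy expansion} $N=\sum_ix_i(N)G_i$, whose digits are non-negative integers such that $\sum_{i<j}x_i(N)G_i<G_j$ for all $j$ \cite{Fra}. We write $\rep N$ for the word of these digits, most significant first, and $\CP_G$ for the carry propagation. The digits need not be bounded, as the definition of $\cp$ does not require it. The odometer is recalled in Section~\ref{s.erg}.

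This section is devoted to the following three statements.

\begin{theorem}\label{t.main}
If a basis $G$ satisfies \eqref{A} and \eqref{B}, then $\CP_G$ exists and the odometer is uniquely ergodic.
\end{theorem}

\begin{theorem}\label{t.sharp}
Let $\Phi\colon\N\to[1,\infty)$ be non-decreasing. The following are equivalent.
\begin{itemize}
\item[\rm(i)] Every basis such that $G_k\ge\Phi(k)$ for all large $k$ has a carry propagation.
\item[\rm(ii)] $\displaystyle\sum_k\frac k{\Phi(k)}<\infty$ \ and \ $\displaystyle\sum_{k\ge2}\Bigl(\frac{\log\Phi(k)}{k\log k}\Bigr)^{3/2}=\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t.slow}
Let $\omega\colon\N\to[1,\infty)$ be non-decreasing. There is a basis that has a carry propagation and satisfies $G_k\le k^2\omega(k)$ for all large $k$ if and only if
\[
\sum_{k\ge2}\frac1{\omega(k)\,k\log k}<\infty .
\]
\end{theorem}

Theorem~\ref{t.main} applies to every basis with $\liminf G_k^{1/k}>1$. With Theorem~\ref{t.rat}, it shows that a greedy system with a rational language has a carry propagation if and only if its growth is exponential. This includes the systems without a dominant root studied in \cite{CK}.

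\subsection{A recurrence for the mean carry}

For $M\ge1$, let $\nu(M)$ be the least index of a non-zero digit of $M$. If $\nu(M)=k$, the expansion of $M-1$ is obtained by lowering $x_k(M)$ by one and writing the digits of $G_k-1$ in the positions below $k$. Hence
\[
\cp(M-1)=\nu(M)+1,\qquad S(N)=\sum_{M=1}^N(\nu(M)+1).
\]
For $k\ge0$ put $h_k=S(G_k)/G_k$. For $k\ge1$ and $0\le i<k$, put
\[
D_k=G_k-G_{k-1},\qquad
w_{k,i}=\bigl(x_i(D_k)+\delta_{i,k-1}\bigr)\frac{G_i}{G_k},
\]
where $\delta$ is the Kronecker symbol. Then $\sum_{i<k}w_{k,i}=1$. We have $w_{k,k-1}=\lfloor G_k/G_{k-1}\rfloor G_{k-1}/G_k$, and the expansion of $D_k$ is greedy, so
\begin{align}
w_{k,k-1}&\ge\max\bigl(1/2,\;G_{k-1}/G_k\bigr),\label{W1}\\
\textstyle\sum_{i<j}w_{k,i}&\le G_j/G_k\qquad(j<k).\label{W2}
\end{align}

\begin{lemma}\label{l.rec}
For $N\ge0$ and $k\ge1$,
\begin{align}
S(N)&=\textstyle\sum_ix_i(N)\,S(G_i),\label{e.add}\\
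S(G_k)&=S(G_{k-1})+S(D_k)+k-\nu(D_k),\label{e.step}\\
h_k&=\textstyle\sum_{i<k}w_{k,i}h_i+e_k,\qquad\text{where } 0<e_k=(k-\nu(D_k))/G_k\le k/G_k.\label{e.rec}
\end{align}
Moreover, $\CP_G$ exists if and only if $(h_k)$ converges, and it is then the limit of $(h_k)$.
\end{lemma}

\begin{proof}
If $G_k<M<G_{k+1}$, subtracting $G_k$ from $M$ lowers its leading digit by one, so $\nu(M)=\nu(M-G_k)$ (compare \cite[Section~5.3]{BFRS}). Hence $S(N)=S(G_k)+S(N-G_k)$ for $G_k\le N<G_{k+1}$, and \eqref{e.add} follows by iteration. The same observation gives \eqref{e.step}, in which the last term of the sum is $k+1$ instead of $\nu(D_k)+1$. Together they give \eqref{e.rec}.

By \eqref{e.add}, $S(N)/N$ is a convex combination of the $h_i$ in which the indices $i<j$ have total weight less than $G_j/N$. This proves the last assertion.
\end{proof}

\subsection{From growth to convergence}

The existence of $\CP_G$ in Theorem~\ref{t.main} follows from Lemma~\ref{l.rec} and the next statement.

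\begin{proposition}\label{p.mix}
Let $G$ satisfy \eqref{A} and \eqref{B}. If a real sequence $(h_k)$ satisfies $h_k=\sum_{i<k}w_{k,i}h_i+e_k$ for $k\ge1$, with $\sum|e_k|<\infty$, then it converges.
\end{proposition}

We contract the oscillation of $h$, as in Doeblin's classical argument for products of stochastic matrices (see \cite{Sen}). Over a window of $n$ indices, a direct use of \eqref{W1} gains a fraction of order $1/n$. Step~3 below gains a fraction of order $1/\sqrt n$, and this is the source of the exponent in \eqref{B}.

\begin{proof}
\emph{Step 1: reductions.}
The sequence $h$ is bounded by $|h_0|+\sum|e_k|$. Since $k^2/(4G_k)\le\sum_{k/2<i\le k}i/G_i$, condition \eqref{A} gives $G_k\ge k^2$ for large $k$.

For each $k$, move onto $w_{k,k-1}$ all the weights $w_{k,i}$ with $i<k-1$ and $G_{i+1}\le k^{-3/2}G_k$. By \eqref{W2}, the mass moved is at most $k^{-3/2}$. So $h$ satisfies a recurrence with the new weights and with errors that are still summable. The new weights, again written $w_{k,i}$, satisfy \eqref{W1}, \eqref{W2} and
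\begin{equation}\label{W3}
i<j<k\ \text{ and }\ w_{k,i}>0\quad\Longrightarrow\quad G_k<k^{3/2}G_j .
\end{equation}

The sequence that agrees with $h$ up to an index $n_0$, and follows the recurrence without errors afterwards, stays within $\sum_{k>n_0}|e_k|$ of $h$. It suffices to prove that each such sequence converges. We thus assume that $e_k=0$ for $k>n_0$. We also assume that $h$ does not converge, and we contradict \eqref{B}. The quantity
\[
\osc(j)=\sup_{k\ge j}h_k-\inf_{k\ge j}h_k
\]
is then non-increasing, with a positive limit.

\smallskip\noindent\emph{Step 2: windows.}
Let $\kappa_m$ be the least $k$ such that $\log G_k\ge2^m$. Fix $m$, and put $K=\kappa_{m+3}$ and $\Lambda=K^{3/2}$. We take $m$ so large that $\kappa_m>n_0$, $K\ge16$, and $G_k\ge k^2$ for $k\ge K$. For an index $j$, let $j^+$ be the least index such that $G_{j^+}\ge\Lambda G_j$. We claim that
\begin{equation}\label{e.bar}
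w_{k,i}=0\qquad\text{whenever } i<j<\kappa_{m+1}\text{ and }k\ge j^+ .
\end{equation}
Otherwise \eqref{W3} gives $\Lambda<k^{3/2}$, so $k>K$. It then gives $G_j>G_kk^{-3/2}\ge G_k^{1/4}\ge\exp(2^{m+1})$, which contradicts $j<\kappa_{m+1}$.

If $j^+=j+1$ for some $j$ with $n_0\le j<\kappa_{m+1}$, then \eqref{e.bar} makes $h$ constant from $j$ on, which is excluded. Hence $G_{j+1}<\Lambda G_j$ for all these $j$. Put
\[
J=\Bigl\lfloor\frac{2^m}{7\log\Lambda}\Bigr\rfloor,\qquad j_0=\kappa_m,\qquad j_{t+1}=j_t^+ .
\]
If $J\ge1$, induction on $t$ gives $\log G_{j_t}<2^m+(2t+1)\log\Lambda\le2^{m+1}$ for $t\le3J$. In particular $j_{3J}<\kappa_{m+1}$.

\smallskip\noindent\emph{Step 3: contraction over three windows.}
We prove that, for $0\le s<J$,
\begin{equation}\label{e.con}
\osc(j_{3s+3})\le\Bigl(1-\frac1{11\sqrt{n_s}}\Bigr)\osc(j_{3s}),\qquad\text{where } n_s=j_{3s+3}-j_{3s}.
\end{equation}
The argument is the same for every $s$, so we take $s=0$ and write $n=n_0'$ for $j_3-j_0$. After an affine change, $h$ has infimum $0$ and supremum $1$ on $[j_0,\infty)$. Let $g$ stand for either $h$ or $1-h$. By \eqref{e.bar}, for $k\ge j_1$ the term $g_k$ is an average of non-negative terms. So \eqref{W1} gives
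\begin{equation}\label{e.har}
g_k\ge g_{k-1}/2\quad(k\ge j_1),\qquad g_k\ge(G_p/G_k)\,g_p\quad(k\ge p\ge j_1).
\end{equation}
Put $R=2\sqrt n$ and $\eta=1/(4R)$, and note that $R^2\le4K\le\Lambda$. For $p\in[j_1,j_2)$, let $q$ be the least index such that $G_q\ge R^2G_p$. Then $p<q\le p^+\le j_3$. We show that $p$ and $g$ can be chosen so that
\begin{equation}\label{e.eta}
g_k\ge\eta\qquad\text{for } p\le k<q .
\end{equation}

Suppose first that $h$ takes no value in $[1/4,3/4]$ on $[j_1,j_2)$. As $g_{k-1}>3/4$ implies $g_k>3/8$, one of the two sequences $g$ exceeds $3/4$ on the whole of $[j_1,j_2)$. We take this $g$ and $p=j_1$.

Otherwise, choose $p\in[j_1,j_2)$ with $h_p\in[1/4,3/4]$. If $h$ stays in $[\eta,1-\eta]$ on $[p,q)$, we are done. If not, let $r$ be the first index at which it leaves that interval, and choose $g$ such that $g_r>1-\eta$. Applying \eqref{e.har} to $1-g$ gives $\eta>G_p/(4G_r)$, that is, $G_r>RG_p$. For $r\le k<q$ we have $G_k<R^2G_p<RG_r$, so \eqref{e.har} gives $g_k\ge(1-\eta)/R\ge\eta$. This proves \eqref{e.eta}.

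For $k\ge q$, we now have
\[
g_k\ge\Bigl(1-\sum_{i<p}w_{k,i}\Bigr)\min_{p\le i<k}g_i .
\]
The sum is at most $R^{-2}$ by \eqref{W2}, and it vanishes for $k\ge p^+$ by \eqref{e.bar}. There are at most $n$ indices in $[q,p^+)$. Therefore
\[
\inf_{k\ge p}g_k\ge\eta\,(1-nR^{-2})=\frac3{32\sqrt n}>\frac1{11\sqrt n},
\]
and \eqref{e.con} follows.

\smallskip\noindent\emph{Step 4: summation.}
The $J$ window lengths in \eqref{e.con} have sum at most $K$. By convexity, the sum of their inverse square roots is at least $J^{3/2}K^{-1/2}$. Hence
\[
\osc(\kappa_{m+1})\le\exp\bigl(-J^{3/2}K^{-1/2}/11\bigr)\osc(\kappa_m),
\]
and this also holds if $J=0$. Since $\osc$ has a positive limit, the numbers $J^{3/2}K^{-1/2}$ are summable over $m$.

If $J\ge1$, then $J\ge2^m/(21\log K)$. If $J=0$, then $2^m<\frac{21}2\log K$, so that $(2^m/\log K)^{3/2}K^{-1/2}\le11^{3/2}\exp(-2^m/21)$. After a shift of $m$ we obtain
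\[
\sum_m2^{3m/2}\,\kappa_m^{-1/2}(\log\kappa_m)^{-3/2}<\infty,
\]
the sum being over large $m$. Finally,
\[
\sum_{\kappa_m\le k<\kappa_{m+1}}\Bigl(\frac{\log G_k}{k\log k}\Bigr)^{3/2}
\le2^{3(m+1)/2}\sum_{k\ge\kappa_m}(k\log k)^{-3/2}
=O\bigl(2^{3m/2}\kappa_m^{-1/2}(\log\kappa_m)^{-3/2}\bigr).
\]
So the series in \eqref{B} converges, a contradiction.
\end{proof}

\subsection{Bases without a carry propagation}

In Theorem~\ref{t.sharp}, (ii) implies (i) by Theorem~\ref{t.main}. The converse is given by the next two propositions, in which $\Phi$ is as in Theorem~\ref{t.sharp}.

\begin{proposition}\label{p.A}
If $\sum k/\Phi(k)=\infty$, there is a basis such that $G_k\ge\Phi(k)$ for $k\ge1$ and $h_k\to\infty$.
\end{proposition}

\begin{proof}
If $G_{k-1}+1\ge\Phi(k)$, put $G_k=G_{k-1}+1$ and call $k$ a \emph{unit step}. Otherwise let $G_k$ be the least multiple of $G_{k-1}$ that is at least $\Phi(k)$, and call $k$ a \emph{jump}. By induction $G_k\le2\Phi(k)+k$, so $\sum k/G_k=\infty$.

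By Lemma~\ref{l.rec}, the difference $h_k-h_{k-1}$ is $1/G_k$ at a jump and $(k+1-h_{k-1})/G_k$ at a unit step. As $h_{k-1}\le k$, it is always at least $1/G_k$, and $h$ is increasing. Suppose that $h$ is bounded. Then $\sum1/G_k$ converges, and so does the sum of $k/G_k$ over the unit steps. Since $G$ at least doubles at each jump,
\[
\sum_{k\text{ jump}}\frac k{G_k}=\sum_{i\ge1}\ \sum_{k\text{ jump},\,k\ge i}\frac1{G_k}\le\sum_{i\ge1}\frac2{G_i}<\infty .
\]
This contradicts $\sum k/G_k=\infty$.
\end{proof}

The digits of this system are bounded if the ratios $\Phi(k+1)/\Phi(k)$ are. The second construction makes two different averages prevail in turn, as in the classical examples of systems that are not uniquely ergodic \cite{Oxt}.

\begin{proposition}\label{p.B}
If $\sum(\log\Phi(k)/(k\log k))^{3/2}<\infty$, there is a basis with digits $0$ and $1$ that satisfies \eqref{A}, has $G_k\ge\Phi(k)$ for large $k$, and has no carry propagation.
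\end{proposition}

\begin{proof}
\emph{The parameters.} Put $\varphi=\log\Phi$ and
\[
\alpha_m=m^{-2}+27\cdot2^{-m/2}\Bigl(\frac{\varphi(2^{m+6})}m\Bigr)^{3/2},\qquad
\rho_m=\bigl\lceil2^{m/3}\alpha_m^{-1/3}\bigr\rceil,\qquad
J_m=\bigl\lceil2^{m/3}\alpha_m^{2/3}\bigr\rceil .
\]
Since $\varphi$ is non-decreasing, grouping the given series into dyadic blocks shows that $\sum\alpha_m<\infty$. Choose $m_0\ge3$ such that $\alpha_m\le1\le2^{m/3}\alpha_m^{2/3}$ for $m\ge m_0$. For these $m$,
\begin{gather}
2^{m/3}\le\rho_m\le2^{1+m/3}m^{2/3},\qquad J_m\rho_m^2\le2^{m+3},\qquad J_m/\rho_m\le2\alpha_m,\label{e.par}\\
J_m\log\rho_m\ge\max\bigl(\varphi(2^{m+6}),\ \tfrac15\,2^{m/3}m^{-1/3}\bigr).\label{e.gro}
\end{gather}
Let $R_0=2$. Let $R_1,R_2,\dots$ consist of $J_{m_0}$ copies of $\rho_{m_0}$, then $J_{m_0+1}$ copies of $\rho_{m_0+1}$, and so on. We call the set of indices $t$ of the copies of $\rho_m$ the \emph{group} $m$. By \eqref{e.par}, $\sum1/R_t<\infty$, so $P=\prod_{t\ge1}(1-1/R_t)$ is positive. Also $R_t=O(2^{t/3}t^{2/3})$, since $m\le t+m_0$ when $t$ is in group $m$.

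\smallskip\noindent\emph{The basis.} Let $B=2^{k_0}$, where $k_0$ is to be chosen. Put
\[
H_{-1}=1,\quad H_0=B,\quad H_{t+1}=R_tH_t,\quad n_t=\frac{H_{t+1}-H_t}{H_{t-1}},\quad k_{t+1}=k_t+n_t .
\]
Thus $n_0=B$, and $n_t=(R_t-1)R_{t-1}$ for $t\ge1$. Define
\[
G_k=2^k\quad(k\le k_0),\qquad G_k=G_{k-1}+H_{t-1}\quad(k_t<k\le k_{t+1}).
\]
Then $G_{k_t}=H_t$. Since $G_k\le2G_{k-1}$, the digits are $0$ and $1$.

Let $t$ be in group $m+1$, with $m$ large, and let $k_t<k\le k_{t+1}$. By \eqref{e.par},
\[
k\le k_1+\sum_{s=0}^tR_s^2\le k_1+4+2^{m+5}\le2^{m+6},
\]
while $G_k\ge\rho_m^{J_m}$. So \eqref{e.gro} gives both $G_k\ge\Phi(k)$ and \eqref{A}.

\smallskip\noindent\emph{The oscillation.} Put $a_t=h_{k_t}$. We have $a_0=2-1/B$. Every integer of $(B,2B]$ is a term of the basis, so $S(2B)\ge B^2/2$ and $a_1\ge B/4$. For $t\ge1$, summing \eqref{e.step} over $k_t<k\le k_{t+1}$ gives
\[
a_{t+1}=\frac{a_t}{R_t}+\Bigl(1-\frac1{R_t}\Bigr)a_{t-1}+E_t,\qquad
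0\le E_t\le\frac{n_t(n_{t-1}+n_t)}{H_{t+1}}\le\frac{n_{t-1}+n_t}{2^{t-1}B}.
\]
For $t\ge1$, $n_t$ does not depend on $B$ and is $O(2^{2t/3}t^{4/3})$. Hence $\sum E_t\le1+C/B$, with $C$ independent of $B$. From $a_{t+1}-a_t=-(1-1/R_t)(a_t-a_{t-1})+E_t$ we get
\[
|a_{t+1}-a_t|\ge P\,(B/4-2)-1-C/B\qquad\text{for all }t .
\]
The right-hand side is positive if $k_0$ is large, and then $(h_k)$ does not converge.
\end{proof}

\subsection{Bases of slow growth}

\begin{proof}[Proof of Theorem~\ref{t.slow}]
\emph{The condition is necessary.} Suppose that $G_k\le k^2\omega(k)$ for large $k$, and that $h_k\le C$ for all $k$. Since $S(G_k)\ge\sum_{i\le k}(\nu(G_i)+1)\ge k^2/2$, we have $G_k\ge k^2/(2C)$. Put $b(i)=\inf_{k\ge i}h_k$, a bounded non-decreasing sequence. We claim that, for large $i$,
\begin{equation}\label{e.inc}
\omega(i^{16})\le\sqrt i\quad\Longrightarrow\quad b(i^4)\ge b(i)+\frac1{64\,\omega(i^{16})}.
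\end{equation}

Put $p=i^4$ and $q=i^{16}$, and first let $p\le k\le q$. By \eqref{e.add}, $S(D)\ge b(i)(D-G_i)$ for every $D$. Summing \eqref{e.step} therefore gives
\[
S(G_k)\ge b(i)G_k-CkG_i+\sum_{k/2<j\le k}\bigl(j-\nu(D_j)\bigr).
\]
If $\nu(D_j)\ge k/4$, then $D_j\ge k^2/(32C)$. As $\sum_{j\le k}D_j\le k^2\omega(q)$, this happens for at most $32C\sqrt i\le k/4$ indices $j$. The last sum, whose terms are positive, is thus at least $k^2/16$. Also $G_i\le i^{5/2}$, so $CkG_i\le k^2/32$. Hence $h_k\ge b(i)+1/(32\,\omega(q))$.

For $k>q$, \eqref{e.rec} and \eqref{W2} give $h_k\ge\min_{p\le j<k}h_j-CG_p/G_k$. The total loss is
\[
\sum_{k>q}\frac{CG_p}{G_k}\le\frac{2C^2G_p}q\le2C^2i^{-15/2}\le\frac1{64\,\omega(q)},
\]
which proves \eqref{e.inc}.

Apply \eqref{e.inc} to $i_t=2^{4^t}$. It shows that $1/\omega(i_{t+2})$ is summable over those $t$ for which $\omega(i_{t+2})\le\sqrt{i_t}$. It is clearly summable over the other $t$. Since the sum of $1/(k\log k)$ over $[i_t,i_{t+1})$ is bounded and $\omega$ is non-decreasing, the series of the theorem converges.

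\smallskip\noindent\emph{The condition is sufficient.} Replacing $\omega(k)$ by $\min(\omega(k),\log k)$ for $k\ge3$, we may assume that $\omega(k)\le\log k$. Take $k_0$ large, and put $k_{t+1}=\lceil k_t^{3/2}\rceil$, $\Omega_t=\omega(k_t)$ and $\Omega_{-1}=\Omega_0$. The hypothesis gives $\sum1/\Omega_t<\infty$.

Let $G_k=k+1$ for $k<k_0$ and $G_{k_0}=\lfloor\Omega_0k_0^2\rfloor$. Write $H_t=G_{k_t}$. For $k_t<k\le k_{t+1}$, put
\[
G_k=\begin{cases}G_{k-1}+H_t&\text{if } G_{k-1}+H_t\le\Omega_tk^2,\\ G_{k-1}+1&\text{otherwise.}\end{cases}
\]
By induction, $G_k\le\Omega_tk^2\le k^2\omega(k)$ on this range.

Assume that $H_t\ge\Omega_{t-1}k_t^2/2$, as is the case for $t=0$. Then $H_t\ge2\Omega_tk_{t+1}$, because $k_0$ is large. So the gap $\Omega_tk^2-G_k$ does not increase at a step of the first kind, and it is less than $H_t$ after a step of the second kind. Consequently, either $G_k\ge\Omega_tk^2-H_t$, and then $G_k\ge\Omega_tk^2/2$ because $G_k\ge H_t$, or else $G_k\ge H_t+\Omega_t(k^2-k_t^2)$. In both cases
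\[
G_k\ge\Omega_{t-1}k^2/2\quad(k_t<k\le k_{t+1}),\qquad H_{t+1}\ge\Omega_tk_{t+1}^2/2 .
\]
These bounds therefore hold for all $t$.

Put $a_t=h_{k_t}$, so that $1\le a_t\le k_t+1$. For $k_t<k\le k_{t+1}$, \eqref{e.step} gives
\[
S(G_k)-a_tG_k=\sum_{k_t<j\le k}\bigl(S(D_j)-a_tD_j+j-\nu(D_j)\bigr).
\]
Here $S(D_j)-a_tD_j$ is $0$ or $1-a_t$, so each term has absolute value at most $k$. Hence $|h_k-a_t|\le k^2/G_k\le2/\Omega_{t-1}$. As $\sum1/\Omega_t<\infty$, the sequence $(a_t)$ converges, and so does $(h_k)$.
\end{proof}

In particular, \eqref{A} is not necessary for the existence of the carry propagation.

\subsection{The carry propagation and invariant measures}\label{s.erg}

Let $\Kc$ be the compact space of digit sequences $x=(x_i)_{i\ge0}$ such that $r_k(x)=\sum_{i<k}x_iG_i<G_k$ for all $k$. The integers are identified with the sequences that are eventually zero. The \emph{odometer} $\tau$ \cite{GLT} is defined as follows. If there is a largest $k$ such that $r_k(x)=G_k-1$, then $\tau x$ is obtained by raising $x_k$ by one and setting the lower digits to $0$, and $\cp(x)=k+1$. Otherwise $\tau x=0$ and $\cp(x)=\infty$. By an \emph{invariant measure} we mean a $\tau$-invariant Borel probability measure. The odometer is \emph{uniquely ergodic} if there is exactly one.

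\begin{theorem}\label{t.erg}
Let $G$ satisfy \eqref{A}. Then invariant measures exist, and $\CP_G$ exists if and only if $\int\cp\,d\mu$ has the same value for all invariant measures $\mu$. This value is then $\CP_G$.
\end{theorem}

\begin{proof}
The map $\tau$ is a bijection from $\{\cp<\infty\}$ onto $\Kc\setminus\{0\}$. Its inverse $\sigma$ lowers the digit of index $k=\nu(x)$ by one and writes the digits of $G_k-1$ below it. The map $\sigma$ is continuous on $\Kc\setminus\{0\}$, and $\cp(\sigma x)=\nu(x)+1$.

Let $\mu$ be invariant. All integers have the same measure, which is therefore $0$. So $\sigma$ preserves $\mu$, and $\int\cp\,d\mu=\int(\nu+1)\,d\mu$. Let $f$ be either $\nu+1$ or a function of finitely many digits. Let $x$ be a point that is not an integer, and put $N=r_k(x)$, which tends to infinity with $k$. For $0\le n<N$, the $k$ lowest digits of $\sigma^nx$ are those of $N-n$. Hence, for large $k$,
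\begin{equation}\label{e.bir}
\frac1N\sum_{n<N}f(\sigma^nx)=\frac1N\sum_{M=1}^Nf(M).
\end{equation}
By Birkhoff's theorem, if $f$ is integrable, the averages on the left converge almost everywhere to a function with integral $\int f\,d\mu$. Under \eqref{A}, $S(N)/N$ is bounded, by Lemma~\ref{l.rec}. Applying \eqref{e.bir} to the truncations $\min(\nu+1,j)$ thus shows that $\nu+1$ is integrable. So, for all the functions $f$ considered,
\begin{equation}\label{e.gen}
\frac1N\sum_{M=1}^Nf(M)\to c\quad\Longrightarrow\quad\int f\,d\mu=c .
\end{equation}
In particular, $\int\cp\,d\mu=\CP_G$ whenever $\CP_G$ exists.

Conversely, let $\mu_N$ be the uniform measure on $\{1,\dots,N\}$, and let $\mu$ be the weak limit of a subsequence. If $\nu(M)=k$, then $M\ge G_k$ and $\nu(M-n)<k$ for $0<n<G_k$. Hence $\mu_N(\nu=k)\le1/G_k$. The sets $\{\nu=k\}$ and $\{\nu\ge k\}$, where $\nu(0)=\infty$, are open and closed. So \eqref{A} implies that $\mu(\{0\})=0$, and that $S(N)/N\to\int(\nu+1)\,d\mu$ along the subsequence. The image of $\mu_N$ under $\sigma$ differs from $\mu_N$ by $O(1/N)$ in total variation, and $\sigma$ is continuous $\mu$-almost everywhere. Thus $\mu$ is preserved by $\sigma$, and hence by $\tau$.

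Invariant measures therefore exist, and every limit point of $S(N)/N$ is $\int\cp\,d\mu$ for one of them. This proves the theorem.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t.main}]
Let $f$ depend only on the digits of index less than $j$, and put $S_f(N)=\sum_{M=1}^Nf(M)$. For $k\ge j$ and $G_k<M<G_{k+1}$ we have $f(M)=f(M-G_k)$. The proof of Lemma~\ref{l.rec} then gives
\[
S_f(N)=\sum_ix_i(N)S_f(G_i)+O(1),\qquad S_f(G_k)=S_f(G_{k-1})+S_f(D_k)+O(1).
\]
So Proposition~\ref{p.mix} applies to $S_f(G_k)/G_k$, with errors $O(1/G_k)$, and it follows that $S_f(N)/N$ converges. By \eqref{e.gen}, all invariant measures give the same integral to $f$. They therefore coincide.
\end{proof}

By Theorem~\ref{t.erg}, the bases of Proposition~\ref{p.B} have several invariant measures. So \eqref{B} is sharp for unique ergodicity as well, and the ergodic hypothesis of \cite[Theorem~5.17]{BFRS} cannot simply be deleted.

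\end{document}
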